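\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}

\title{Nearly spanning second cycles in Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sheehan conjectured in 1975 that no $4$-regular graph has exactly one Hamilton cycle. Gir\~ao, Kittipassorn and Narayanan proved an approximate version: an $n$-vertex Hamiltonian graph with minimum degree $\delta\ge 3$ has a second cycle which misses only $O(n^{4/5})$ vertices. They asked how far this error term can be reduced. The best bounds so far are $O(n^{2/3})$ in general and $O(\sqrt n)$ for $4$-regular graphs. We show that the error is at most $\min\{\Delta/\delta,\sqrt n\}\cdot n^{o(1)}$, where $\Delta$ is the maximum degree. This lowers the exponent to $1/2$ for all graphs, and shows that Sheehan's conjecture holds up to $n^{o(1)}$ vertices.
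\end{abstract}

\section{Introduction}

A classical theorem of Smith (see \cite{Tutte}) says that every edge of a cubic graph lies in an even number of Hamilton cycles. In particular, a cubic graph with one Hamilton cycle has a second one. Thomason \cite{Thomason} extended this to all graphs whose degrees are odd, and Sheehan \cite{Sheehan} conjectured that Hamiltonian $4$-regular graphs also have a second Hamilton cycle. The corresponding statement for $r$-regular graphs was proved for $r\ge300$ by Thomassen \cite{Thomassen}, for $r\ge23$ by Haxell, Seamone and Verstra\"ete \cite{HSV}, and very recently for $r\ge17$ by Liu, Liu and Ning \cite{LLN}.

Regularity cannot simply be dropped, since Entringer and Swart \cite{ES} found graphs of minimum degree $3$ with exactly one Hamilton cycle. However, Gir\~ao, Kittipassorn and Narayanan \cite{GKN} showed that even such graphs have a second cycle which is almost spanning.

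\begin{thm}[\cite{GKN}]\label{thm:gkn}
If an $n$-vertex graph with minimum degree at least $3$ has a Hamilton cycle, then it has another cycle of length $n-O(n^{4/5})$.
\end{thm}

They raised the problem of finding the right error term. They suggested that their methods might reach the exponent $1/2$, and conjectured a much stronger bound.

\begin{conj}[\cite{GKN}]\label{conj:gkn}
The error term in Theorem~\ref{thm:gkn} can be replaced by an absolute constant.
\end{conj}

Wang, Yang, Yu and Zheng \cite{WYYZ} recently reduced the error to $O(n^{2/3})$. Deligkas, Mertzios, Spirakis and Zamaraev \cite{DMSZ} obtained $O(\alpha\sqrt n+\alpha^2)$ for graphs with minimum degree $\delta$ and maximum degree $\Delta$, where $\alpha=(\Delta-2)/(\delta-2)$. This gives $O(\sqrt n)$ in the setting of Sheehan's conjecture. Our main result improves both bounds by a power of $n$.

\begin{thm}\label{thm:main}
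There is an absolute constant $C$ such that the following holds. Let $G$ be an $n$-vertex graph with minimum degree $\delta\ge3$, maximum degree $\Delta$ and a Hamilton cycle $H$. Then $G$ has a cycle other than $H$ of length at least
\[
n-\min\{\Delta/\delta,\sqrt n\}\cdot 2^{C\sqrt{\log n}}.
\]
\end{thm}

Thus the exponent $1/2$ is attained asymptotically for all graphs. For regular graphs, and for graphs of bounded degree, the error is smaller than every fixed power of $n$. Since our bound still grows with $n$, it does not decide Conjecture~\ref{conj:gkn} or Sheehan's conjecture.

The proof in \cite{GKN} leads to the following extremal problem: how long a second cycle is forced by $t$ disjoint pairs of crossing chords? We solve this problem up to a factor $t^{o(1)}$ in the number of missed vertices.

\begin{thm}\label{thm:cross}
There is an absolute constant $C$ such that the following holds. If a cycle $H$ of length $n$ has $t\ge2$ vertex-disjoint pairs of crossing chords, then $H$ together with these chords contains a cycle other than $H$ which misses at most $\frac nt\cdot2^{C\sqrt{\log t}}$ vertices.
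\end{thm}

To see that the factor $n/t$ is necessary, spread the $4t$ ends of the chords evenly around $H$. Any cycle which uses a chord then misses all the vertices between some two consecutive ends, and there are at least $\lfloor n/(4t)\rfloor-1$ of these.

\subsection{An overview of the proof}

Our starting point is the method which Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS} used to find $2$-factors with a prescribed number of cycles. They encode modifications of $H$ as alternating cycles $S$ in an ordered auxiliary graph. Each $S$ gives a $2$-regular graph $F(S)$, whose number of components depends only on the order in which $S$ is embedded. They control this number by working inside an ordered blow-up of $S$.

We cut $H$ into short blocks and take these as the vertices of an auxiliary graph. A short cycle in this graph gives a nearly spanning $2$-regular graph, which we need to be connected. Our auxiliary graph has degree only $n^{o(1)}$, so it need not contain any blow-up of a cycle. It does contain certain short ordered paths, which we call gadgets. A gadget reroutes two intervals of $H$ without changing how their ends are connected, and it frees a path which we may use for other purposes.

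Gadgets on disjoint intervals do not interfere with each other, whatever their order along $H$. A chain of such gadgets therefore behaves like a single new chord. We use an entropy argument to find two chains which start in the same block, end in the same block and cross. Together they give one long cycle. This is the main step in the proof of Theorem~\ref{thm:cross}.

To deduce Theorem~\ref{thm:main} we take, as in \cite{GKN}, a maximal family of disjoint crossing pairs. The chords which avoid it are arranged in ladder-like strips. For the bound involving $\sqrt n$ we follow the strategy of \cite{GKN} and apply a theorem of Thomassen when the family is small. For the bound involving $\Delta/\delta$ we use the fact that vertices lost on one side of a strip can be picked up from the other side.

\section{Preliminaries}

All graphs are simple and all logarithms are to base $2$. A \emph{chord} of a cycle $H$ is an edge joining two non-consecutive vertices of $H$. Two chords \emph{cross} if their four ends are distinct and alternate around $H$. We will use that every outerplanar graph has a vertex of degree at most $2$. Consequently, an outerplanar graph on $q\ge2$ vertices has at most $2q-3$ edges, and it has an orientation with all out-degrees at most $2$.

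We also need the following theorem of Thomassen \cite{Thomassen}.

\begin{thm}\label{thm:thomassen}
Let $H$ be a Hamilton cycle of a graph $G$. Let $S$ be a set of vertices, no two consecutive on $H$, such that every vertex outside $S$ is joined to $S$ by a chord. Then $G$ has a Hamilton cycle other than $H$.
\end{thm}

\subsection{Mutual information}

We write $I(U;V\mid W)$ for conditional mutual information. We use the chain rule, the data processing inequality and Pinsker's inequality, all of which can be found in \cite{CT}.

\begin{lem}\label{lem:info}
Let $U,V,W$ be random variables with finitely many values and joint law $\PP$. Let $\QQ$ be the law under which $(U,W)$ and $(V,W)$ are distributed as before, but $U$ and $V$ are independent given $W$. Then the following hold for every event $E$.
\begin{enumerate}
\item[(i)] $\PP(E)\le \QQ(E)+\sqrt{I(U;V\mid W)}$.
\item[(ii)] If $\QQ(E)\le2^{-x}$ with $x>0$, then $\PP(E)\le (I(U;V\mid W)+1)/x$.
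\end{enumerate}
\end{lem}

\begin{proof}
The relative entropy of $\PP$ with respect to $\QQ$ is $I(U;V\mid W)$, so (i) follows from Pinsker's inequality. By data processing, this relative entropy is at least
\[
\PP(E)\log\frac{\PP(E)}{\QQ(E)}+\PP(\overline E)\log\frac{\PP(\overline E)}{\QQ(\overline E)}\ge x\,\PP(E)-1,
\]
which gives (ii).
\end{proof}

\subsection{Ordered patterns}

In this subsection we find the ordered paths which will serve as gadgets. The two cases of the proof adapt known arguments about forbidden patterns in $0$--$1$ matrices; see \cite{PT}. The second is the $O(n\log n)$ bound of F\"uredi \cite{Furedi} and of Bienstock and Gy\H{o}ri \cite{BG}.

\begin{lem}\label{lem:pattern}
Let $X$ and $Y$ be disjoint ordered sets, each divided into at most $m$ intervals called blocks, and let $\lambda=\log m+2$. Let $M$ be a matching between $X$ and $Y$ in which no two edges join the same pair of blocks. Suppose that $M$ meets $b$ blocks and $|M|>128\lambda^2b$. Then, possibly after reversing the order of $Y$, there are edges $x_iy_i\in M$ forming one of the patterns
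\begin{align*}
\textup{(I)}\qquad & x_1\mid x_3\,x_2\mid x_5\,x_4, && y_2\,y_1\mid y_4\,y_3\mid y_5,\\
\textup{(II)}\qquad & x_1\mid x_4\mid x_2\,x_3, && y_2\,y_1\mid y_3\,y_4.
\end{align*}
Here the vertices of $X$ and of $Y$ are listed in increasing order, and a bar marks each change of block.
\end{lem}

\begin{proof}
Call a set of edges \emph{increasing} if their ends appear in the same order in $X$ and in $Y$, and \emph{decreasing} if they appear in opposite orders. By the Erd\H{o}s--Szekeres theorem \cite{ErSz}, any $q$ edges contain at least $\sqrt q$ which form a set of one of these two kinds. Since $1+2\sqrt{q-\sqrt q}\le2\sqrt q$, induction shows that any $q$ edges can be partitioned into at most $2\sqrt q$ such sets.

Partition the edges at each block in this way, and call the parts \emph{$X$-strands} or \emph{$Y$-strands} according to where the block lies. By the Cauchy--Schwarz inequality, the number $\sigma$ of strands is at most $2\sqrt{2|M|b}<|M|/(4\lambda)$. Every edge lies in one $X$-strand and one $Y$-strand. So we can restrict to a set $M'$ of more than $\lambda\sigma$ edges on which all $X$-strands are of one kind and all $Y$-strands are of one kind. Reversing $Y$ if necessary, we may assume that the $Y$-strands are decreasing. Note that two edges of a strand have their other ends in different blocks.

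Suppose first that the $X$-strands are decreasing too. Let $M_5=M'$ and define $M_4,\dots,M_1$ in turn. For even $i$, obtain $M_i$ from $M_{i+1}$ by removing from each $X$-strand the remaining edge with the largest end in $Y$. For odd $i$, remove instead from each $Y$-strand the remaining edge with the largest end in $X$. At most $2\sigma$ edges are removed in total, so there is an edge $x_1y_1\in M_1$. We can now choose $x_{i+1}y_{i+1}\in M_{i+1}$ successively, in the $Y$-strand of $x_iy_i$ with $x_{i+1}>x_i$ when $i$ is odd, and in its $X$-strand with $y_{i+1}>y_i$ when $i$ is even. This gives pattern (I).

Now suppose that the $X$-strands are increasing. Number the blocks of $X$ in order, let $a(e)$ be the number of the block of $X$ met by an edge $e$, and order each $Y$-strand by $a$. If $e$ is not first in its $Y$-strand, let $e^-$ be its predecessor and $e^0$ the first edge of the strand, and put
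\[
f(e)=a(e)-a(e^0),\qquad g(e)=a(e)-a(e^-).
\]
Call such an edge \emph{slow} if $f(e)>2g(e)$. Along a $Y$-strand, $f$ at least doubles at every edge which is not slow. Hence each $Y$-strand has at most $\lambda$ edges which are not slow, including its first edge. As $|M'|>\lambda\sigma$, some $X$-strand has more than $\lambda$ slow edges.

Order these slow edges by their ends in $Y$. Since $1\le f<m$, the value of $f$ cannot double at every step. So two of them, $e_2=x_2y_2$ and $e_3=x_3y_3$ with $y_2<y_3$, satisfy $f(e_2)>f(e_3)/2>g(e_3)$. Taking $x_1y_1=e_2^0$ and $x_4y_4=e_3^-$ gives pattern (II).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cross}}

\subsection{The auxiliary graph}

Fix a cycle $H=v_1\dots v_nv_1$ and order its vertices by their indices. Suppose that the path $v_1\dots v_n$ is divided into subpaths, which we call \emph{blocks}. A matching $M$ of chords is \emph{simple} if each of its chords joins two different blocks and no two join the same pair. In that case the \emph{auxiliary graph} $\cA(M)$ has the blocks as its vertices and the chords of $M$ as its edges.

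\begin{defn}
A \emph{switch} $S$ consists of a non-empty family of vertex-disjoint subpaths of $H$, called \emph{gaps}, and a set of chords forming a perfect matching on their ends. Each gap must have at least one edge and lie inside a block. We obtain $F(S)$ from $H$ by deleting the edges and the interior vertices of the gaps and adding the chords. The switch is \emph{good} if $F(S)$ is connected.
\end{defn}

The graph $F(S)$ is $2$-regular. A good switch therefore gives a cycle other than $H$ which misses only the interior vertices of its gaps. Every cycle of $\cA(M)$ gives a switch, though not necessarily a good one. Three small good switches are familiar from earlier work.

\begin{obs}\label{obs:small}
The following switches are good, where the ends of the gaps are listed in cyclic order.
\begin{enumerate}
\item[(a)] A gap $[a,a']$ with the chord $aa'$.
\item[(b)] Gaps $[a,a']$, $[b,b']$ with the chords $ab$, $a'b'$.
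\item[(c)] Gaps $[a,a']$, $[c,c']$, $[b',b]$, $[d',d]$ with the chords $ab$, $a'b'$, $cd$, $c'd'$.
\end{enumerate}
\end{obs}

For instance, in (c) the cycle visits $a,b,d',c',b',a',c,d$ in this order.

\subsection{Keeping the cycle connected}

For a positive integer $m$, set
\[
\eta=\big\lceil\sqrt{\log m}\,\big\rceil,\qquad k=4^{2\eta},\qquad D=D(m)=k^{12}=2^{48\eta}.
\]
This subsection is devoted to the following result.

\begin{prop}\label{prop:key}
There is a constant $m_0$ such that the following holds for all $m\ge m_0$. Suppose that there are $N$ blocks and that $M$ is a simple matching with $DN\le|M|\le m$. Then there is a good switch with at most $D$ gaps whose chords belong to $M$.
\end{prop}

Throughout the proof we write $\lambda=\log m+2$, $s=k^2$ and $r=k^{10}$. We assume that $m$ is large, so that $k$ exceeds any fixed power of $\lambda$.

\subsubsection{Regions}

We first group the blocks into intervals. These need to be long enough to contain gadgets, but short enough that the chords at a block are spread over many of them.

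\begin{lem}\label{lem:regions}
There is a set $M^*\subseteq M$ with $|M^*|\ge|M|/\lambda^3$, and a partition of $v_1\dots v_n$ into subpaths called left and right \emph{regions}, with the following properties. Each region is a union of blocks, each chord of $M^*$ joins a left region to a right region, and
\begin{enumerate}
\item[(R1)] at most $s$ chords of $M^*$ join any given block to any given region;
\item[(R2)] at most $5\lambda|M|/s$ pairs consisting of a block and a region are joined by a chord of $M^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the blocks $0,\dots,N-1$ in order. A \emph{dyadic interval of level $i$} consists of the blocks with numbers in $[h2^i,(h+1)2^i)$, for some integer $h$. For each chord, consider the highest binary digit in which the numbers of its two blocks differ. Some digit $j$ occurs for a set $M'$ of at least $|M|/\lambda$ chords. Call a block left or right according to its digit $j$. A dyadic interval of level at most $j$ is entirely left or entirely right, and all chords of $M'$ at a given block lead into a single interval of level $j$.

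Call a dyadic interval of level at most $j$ \emph{light} for a block $B$ if at most $s$ chords of $M'$ join it to $B$. Intervals of level $0$ are light because $M$ is simple. Suppose that $B$ meets $q$ chords of $M'$. At each level at most $q/s$ intervals are not light for $B$, and a maximal light interval of level less than $j$ is a child of one of these. So at most $1+2\lambda q/s$ maximal light intervals receive a chord of $M'$ from $B$. The sum of these numbers over all blocks is at most $N+4\lambda|M|/s\le5\lambda|M|/s$.

Each end of a chord of $M'$ lies in a maximal light interval for the block of the other end. Record the levels of these intervals for the left end and for the right end. Some pair of levels $(i_1,i_2)$ is recorded by a set $M^*$ of at least $|M'|/\lambda^2$ chords. Take as regions the left intervals of level $i_1$ and the right intervals of level $i_2$. If a chord of $M^*$ joins a block to a region, then the region is a maximal light interval for that block. Both properties follow.
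\end{proof}

\subsubsection{Gadgets and chains}

\begin{defn}
Let $X,Y$ be distinct regions. A \emph{gadget} on $X$ and $Y$ is a set of chords of $M^*$ forming pattern (I) or (II), where $X$ is ordered as in $H$ and $Y$ is ordered in either direction. Its \emph{tail} is $x_1$. Its \emph{head} is $y_5$ in pattern (I) and $x_4$ in pattern (II). With respect to these orders, an \emph{entry} is a vertex in the block of the tail which is larger than the tail, and an \emph{exit} is a vertex in the block of the head which is smaller than the head.
\end{defn}

If we add an entry $p$ and an exit $q$, the patterns become
\begin{align*}
\textup{(I)}\qquad & x_1\,p\mid x_3\,x_2\mid x_5\,x_4, && y_2\,y_1\mid y_4\,y_3\mid q\,y_5,\\
\textup{(II)}\qquad & x_1\,p\mid q\,x_4\mid x_2\,x_3, && y_2\,y_1\mid y_3\,y_4.
\end{align*}
Each displayed block now contains two marked vertices, and we call the subpath between them a gap of the gadget. The next observation is the reason for choosing these patterns.

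\begin{obs}\label{obs:gadget}
Delete the edges and interior vertices of these gaps from the paths $X$ and $Y$, and add the chords of the gadget. The result consists of three disjoint paths. One joins the two ends of $X$, one joins the two ends of $Y$, and one joins $p$ to $q$.
\end{obs}

\begin{proof}
Write $X^-,X^+$ for the smallest and largest vertex of $X$, and similarly for $Y$. Let $\sim$ denote a subpath of $H$, possibly of length zero. The three paths are
\begin{align*}
\textup{(I)}\quad & X^-\sim x_1y_1\sim y_4x_4\sim X^+, && Y^-\sim y_2x_2\sim x_5y_5\sim Y^+, && p\sim x_3y_3\sim q,\\
\textup{(II)}\quad & X^-\sim x_1y_1\sim y_3x_3\sim X^+, && Y^-\sim y_2x_2\sim x_4y_4\sim Y^+, && p\sim q.
\end{align*}
In both cases every chord and every remaining subpath is used exactly once.
\end{proof}

A \emph{link} is a chord of $M^*$, directed from its \emph{tail} to its \emph{head}. A \emph{chain} is a sequence of \emph{steps}, alternately links and gadgets, with the following property. Whenever a link precedes a gadget its head is an entry of that gadget, and whenever a link follows a gadget its tail is an exit of that gadget. The chain goes \emph{from} the tail of its first step \emph{to} the head of its last step.

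\begin{lem}\label{lem:twochains}
Consider two chains which begin and end with links, one from $u$ to $v$ and the other from $u'$ to $v'$. Suppose that $u<u'$ lie in a common block and that $v<v'$ lie in a common block. Suppose also that the region of $u$, the region of $v$ and the regions of all the gadgets in both chains are distinct. Then the chords of the two chains form a good switch, whose gaps are $[u,u']$, $[v,v']$ and the gaps of the gadgets.
\end{lem}

\begin{proof}
Apply Observation~\ref{obs:gadget} to every gadget. Each region of a gadget is replaced by a path with the same ends. So $H$ becomes a cycle $H'$ which contains $[u,u']$ and $[v,v']$, with $u,u',v,v'$ in this cyclic order. The links and the paths from entries to exits form two disjoint paths, from $u$ to $v$ and from $u'$ to $v'$, which meet $H'$ only at their ends. As in Observation~\ref{obs:small}(b), replacing $[u,u']$ and $[v,v']$ by these two paths gives a single cycle.
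\end{proof}

\subsubsection{Many long chains}

Divide the blocks into subpaths called \emph{cells}, each containing at most $r$ ends of chords of $M$. This can be done with at most $N+2|M|/r\le3|M|/r$ cells. A \emph{route} is a chain $c_0,\dots,c_{k+1}$ whose even-numbered steps are gadgets, and in which the head of $c_i$ and the tail of $c_{i+1}$ lie in different cells for every $i$. We allow a route to use a chord or a region more than once.

\begin{lem}\label{lem:routes}
There is a family of at least $6|M|/k^2$ routes, no two of which share a chord.
\end{lem}

\begin{proof}
Suppose that a subset of $M^*$ contains no gadget with its tail in a left region. Applying Lemma~\ref{lem:pattern} to each pair of regions and using (R2), we see that the size of this subset is at most
\begin{equation}\label{eq:free}
128\lambda^2\cdot5\lambda|M|/s=640\lambda^3|M|/k^2.
\end{equation}
The same holds for right regions.

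We claim that every $E\subseteq M^*$ with $|E|\ge|M|/(2\lambda^3)$ contains a route. We construct sets $E=E_{k+1}\supseteq E_k\supseteq\dots\supseteq E_0$ such that every end of every chord of $E_i$ is the tail of $c_i$ in some partial route $c_i,\dots,c_{k+1}$ inside $E$. This is trivial for $i=k+1$. Suppose that $E_{i+1}$ has been constructed, and fix such a partial route for each end of each of its chords.

Let $i$ be odd, so that the fixed partial routes begin with gadgets. Call an end $p$ of a chord of $E_{i+1}$ \emph{stuck} if none of these gadgets has $p$ as an entry and has its tail outside the cell of $p$. The stuck vertices of a block lie in at most two cells. Indeed, if $p_1<p_2<p_3$ were stuck and in different cells of one block, then the gadget with tail $p_2$ would have $p_1$ or $p_3$ as an entry. Obtain $E_i$ by deleting the at most $2rN$ chords with a stuck end. Every remaining chord, in either direction, can be placed in front of one of the partial routes.

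Now let $i$ be even. In each block, consider the first and the last cell which meet a chord of $E_{i+1}$. Delete the at most $2rN$ chords meeting these cells, and call the resulting set $E'$. Every gadget in $E'$ has an exit which is an end of a chord of $E_{i+1}$ and lies outside the cell of its head. So every gadget in $E'$ can be placed in front of one of the partial routes. The chords of $E'$ whose left end is not the tail of a gadget in $E'$ form a set to which \eqref{eq:free} applies. The same is true for right ends, and we obtain $E_i$ by deleting both sets.

Since $rN\le|M|/k^2$, the total number of deleted chords is at most
\[
(k+1)(2+1280\lambda^3)|M|/k^2<|M|/(2\lambda^3).
\]
Hence $E_0$ is non-empty, which proves the claim. A route has at most $5(k+2)$ chords. By removing routes from $M^*$ one at a time we therefore find at least $|M|/(10\lambda^3(k+2))\ge6|M|/k^2$ of them.
\end{proof}

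\subsubsection{Making two chains cross}

We now cut the routes at their junctions and reassemble the steps at random. Our task resembles that of finding cycles without conflicts, studied by Janzer \cite{Janzer}. His Cauchy--Schwarz argument relies on the symmetry of closed walks, which our chains lack, so we use mutual information instead.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\mathcal R$ be the family given by Lemma~\ref{lem:routes}. For $\rho=(c_0,\dots,c_{k+1})\in\mathcal R$ and $0\le i\le k$, let the \emph{label} $z_i(\rho)$ record the cell containing the head of $c_i$, and whether the tail of $c_{i+1}$ comes before or after that cell. There are at most $6|M|/r$ possible labels.

Choose $\rho_1\in\mathcal R$ uniformly at random. Given $\rho_1,\dots,\rho_i$ with $i<k$, choose $\rho_{i+1}$ uniformly among the routes $\rho$ with $z_i(\rho)=z_i(\rho_i)$. Put $Z_0=z_0(\rho_1)$ and $Z_i=z_i(\rho_i)$ for $1\le i\le k$. Each $\rho_i$ is uniform on $\mathcal R$ and determines both $Z_{i-1}$ and $Z_i$. Given $Z_i$, the sequences $(\rho_j)_{j\le i}$ and $(\rho_j)_{j>i}$ are independent.

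Let $C_i$ be step number $i$ of $\rho_i$. Since the labels agree, the head of $C_i$ and the tail of $C_{i+1}$ lie in one block, in the same relative order as the corresponding vertices of $\rho_i$ and of $\rho_{i+1}$. Thus $C_1,\dots,C_k$ is a chain.

\medskip\noindent\emph{Step 1: the next region is hard to predict.}
The chords of $C_i$ run between two regions. Let $R_i^+$ be the one which does not contain its tail, and $R_i^-$ the one which does not contain its head.

Let $w(z)$ be the number of routes $\rho\in\mathcal R$ with $z_{i-1}(\rho)=z$. The steps numbered $i$ in these routes have their tails in a common block, and the chords at these tails are distinct. So by (R1), given $Z_{i-1}$ and everything before it, $R_i^+$ takes any particular value with probability at most $s/w(Z_{i-1})$. Since $\PP(Z_{i-1}=z)=w(z)/|\mathcal R|$, we have
\begin{equation}\label{eq:spread}
\mathbb E\left[\frac{s}{w(Z_{i-1})}\right]\le\frac{s}{|\mathcal R|}\cdot\frac{6|M|}{r}\le k^{-6}.
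\end{equation}
The same argument applies to $R_i^-$, given $Z_i$ and everything after it.

\medskip\noindent\emph{Step 2: choosing a part of the chain.}
For $a\le b$ write $J(a,b)=I(Z_a;Z_b)$, so that $0\le J(a,b)\le\log|\mathcal R|\le\eta^2$. By data processing, $J$ does not decrease when the interval $[a,b]$ shrinks.

Start with the interval $[0,k]$. If one of the four quarters of the current interval has a value of $J$ which is larger by more than $\eta$, move to that quarter. This can happen fewer than $\eta$ times. So we stop at an interval $[a_0,b_0]$ of length $4h$, where $h\ge4^\eta$ is a power of $4$ and $a_0$ is a multiple of $4h$. Let $\mu=a_0+2h$, which is even. Whenever $a_0\le a<a_0+h$ and $b_0-h<b\le b_0$, each of $[a,\mu]$ and $[\mu,b]$ contains a quarter of $[a_0,b_0]$. Hence
\begin{equation}\label{eq:halves}
J(a,\mu)-J(a,b)\le\eta\qquad\text{and}\qquad J(\mu,b)-J(a,b)\le\eta.
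\end{equation}

Since $\rho_{a+1}$ determines $Z_a$ and $\rho_b$ determines $Z_b$, the chain rule and the Markov property give
\begin{align*}
I(\rho_{a+1};\rho_b\mid Z_a,Z_b)
&=I(\rho_{a+1};\rho_b)-I(Z_a;\rho_b)-I(\rho_{a+1};Z_b)+I(Z_a;Z_b)\\
&=J(a+1,b-1)-J(a,b-1)-J(a+1,b)+J(a,b).
\end{align*}
These quantities are non-negative. Their sum over the $h^2$ pairs $(a,b)$ above telescopes to
\[
J(a_0+h,b_0-h)-J(a_0,b_0-h)-J(a_0+h,b_0)+J(a_0,b_0)\le\eta^2.
\]
We may therefore fix such a pair with $a$ even, $b$ odd and
\begin{equation}\label{eq:ends}
I(\rho_{a+1};\rho_b\mid Z_a,Z_b)\le4\eta^2/h^2.
\end{equation}

\medskip\noindent\emph{Step 3: taking two copies.}
Let $\omega=(\rho_{a+1},\dots,\rho_b)$, and let $\omega'=(\rho'_{a+1},\dots,\rho'_b)$ be a conditionally independent copy of $\omega$ given $(Z_a,Z_b)$. They define two chains which begin and end with links, say from $u$ to $v$ and from $u'$ to $v'$. The vertices $u,u'$ lie in the block determined by $Z_a$, and $v,v'$ lie in the block determined by $Z_b$.

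Let $L$ be the list consisting of the region of $u$ followed by $R^+_{a+1},\dots,R^+_b$. Define $L'$ from $\omega'$ in the same way. Each list has at most $k+1$ terms, and $R_b^+$ is the region of $v$. The pair of regions of a gadget $C_i$ is
\begin{equation}\label{eq:pair}
\{R^+_{i-1},R^+_i\}=\{R^-_i,R^-_{i+1}\}.
\end{equation}
We consider four bad events.
\begin{enumerate}
\item[$\mathcal B_1$:] One of the lists $L$, $L'$ has a repeated term.
\item[$\mathcal B_2$:] $R_i^+\in L'$ for some $a<i\le\mu$.
\item[$\mathcal B_3$:] $R_i^-\in L'$ for some $\mu<i\le b$.
\item[$\mathcal B_4$:] Either $u<u'$ and $v>v'$, or $u>u'$ and $v<v'$.
\end{enumerate}
By \eqref{eq:spread}, $\PP(\mathcal B_1)\le2k(k+1)k^{-6}\le2k^{-3}$.

To bound $\PP(\mathcal B_2)$, let $\omega_1=(\rho_{a+1},\dots,\rho_\mu)$. Data processing and \eqref{eq:halves} give
\[
I(\omega_1;\omega'\mid Z_a)\le I(\omega_1;Z_b\mid Z_a)\le I(Z_\mu;Z_b\mid Z_a)=J(\mu,b)-J(a,b)\le\eta.
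\]
Consider the law $\QQ$ under which $\omega_1$ and $\omega'$ are independent given $Z_a$. Under $\QQ$ we may reveal $\omega'$ first and then generate $\omega_1$ from $Z_a$ by the original rule. So \eqref{eq:spread} gives $\QQ(\mathcal B_2)\le k(k+1)k^{-6}\le k^{-3}=2^{-12\eta}$. By Lemma~\ref{lem:info}(ii),
\[
\PP(\mathcal B_2)\le\frac{\eta+1}{12\eta}\le\frac1{10}.
\]
In the same way, $\omega_2=(\rho_{\mu+1},\dots,\rho_b)$ satisfies $I(\omega_2;\omega'\mid Z_b)\le J(a,\mu)-J(a,b)\le\eta$. Generating $\omega_2$ backwards from $Z_b$, we obtain $\PP(\mathcal B_3)\le1/10$.

Finally, apply Lemma~\ref{lem:info}(i) with $U=(\rho_{a+1},\rho'_{a+1})$, $V=(\rho_b,\rho'_b)$ and $W=(Z_a,Z_b)$. By \eqref{eq:ends}, $I(U;V\mid W)\le8\eta^2/h^2$. The corresponding law $\QQ$ is invariant under exchanging $\rho_b$ and $\rho'_b$, and this exchange maps $\mathcal B_4$ to an event disjoint from it. Hence $\QQ(\mathcal B_4)\le1/2$ and $\PP(\mathcal B_4)\le1/2+3\eta/h$.

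For large $m$ the four probabilities sum to less than $1$, so we can fix an outcome in which no bad event occurs. By \eqref{eq:pair} and the failure of $\mathcal B_1,\mathcal B_2,\mathcal B_3$, the regions of $u$, of $v$ and of all the gadgets are distinct. The first links of the two chains lead to different regions, so $u\ne u'$ because $M$ is a matching. Similarly $v\ne v'$. As $\mathcal B_4$ fails, we may assume that $u<u'$ and $v<v'$. The two chains contain at most $k$ gadgets in total, so Lemma~\ref{lem:twochains} gives a good switch with at most $6k+2\le D$ gaps.
\end{proof}

\subsection{Many crossing pairs}

We next remove the assumption that the matching is simple. For the bound involving $\Delta/\delta$ we will also need to protect an additional set of chords, which we call rungs.

\begin{lem}\label{lem:switch}
Let $M$ consist of $t\ge1$ vertex-disjoint pairs of crossing chords. Let $R$ be a set of pairwise non-crossing chords, called \emph{rungs}, which is disjoint from $M$ and such that $M\cup R$ is a matching. Put
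\[
D=D(\max\{2t,m_0\}),\qquad N=\max\{1,\lfloor t/(2000D)\rfloor\},
\]
and suppose that there are at most $N$ blocks. Then there is a good switch with at most $D$ gaps and with chords in $M\cup R$, which uses at most four rungs and deletes at most one end of every rung.
\end{lem}

\begin{proof}
Suppose that some chord of $M\cup R$ has both ends in one block. Choose such a chord spanning a shortest subpath of its block, and apply Observation~\ref{obs:small}(a). By minimality, no rung loses both ends.

We may thus assume that there is no such chord. In particular $N\ge2$, and so $t\ge2000DN$. A \emph{bundle} is a non-empty set consisting of all chords of $M\cup R$ between two given blocks. We order a bundle by the ends of its chords in the first of its blocks. If two chords of a bundle cross, then two consecutive ones cross, and we apply Observation~\ref{obs:small}(b) to these. A rung which lost both ends would lie strictly between them in the same bundle, which is impossible. So we may assume that no two chords of a bundle cross.

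Suppose that there are at least $66DN$ bundles. Let $\Gamma$ be the graph on the blocks in which two blocks are adjacent if a rung joins them. It is outerplanar, so at least $64DN$ bundles join blocks which are not adjacent in $\Gamma$. Orient $\Gamma$ with all out-degrees at most $2$. Select each block independently with probability $1/2$, and keep the selected blocks which have no selected out-neighbour. The kept blocks are independent in $\Gamma$, and any two non-adjacent blocks are both kept with probability at least $2^{-6}$. Hence some independent set of $\Gamma$ spans at least $DN$ bundles. Take one chord from each of these bundles. These chords belong to $M$ and form a simple matching, so Proposition~\ref{prop:key} gives a good switch. All its gaps lie in blocks of the independent set, so no rung loses both ends.

Suppose finally that there are fewer than $66DN$ bundles. Fewer than $1980DN<t$ chords are among the first $15$ or the last $15$ of their bundle. So one of the crossing pairs, say $e,f$, contains no such chord. The bundles of $e$ and $f$ are different, so they share at most one block. Take $16$ consecutive chords of the bundle of $e$, beginning or ending with $e$, and do the same for $f$. If there is a shared block, choose the two sequences to run away from each other in that block. The ends of these two families span four disjoint subpaths of blocks, which alternate around $H$ because $e$ and $f$ cross.

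Split each family into eight pairs of consecutive chords. By Observation~\ref{obs:small}(c), each of the $64$ ways of taking one pair from each family gives a good switch. These switches use $32$ disjoint gaps in total. Join two of these gaps if some rung has an end in the interior of each. The resulting graph is outerplanar, so it has at most $61$ edges. The two gaps of a single pair are not joined, since its chords are consecutive in their bundle. Each edge therefore rules out at most one of the $64$ switches, and any remaining switch is as required.
\end{proof}

Note that $N\ge t/(4000D)$ in this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Divide $H$ into $N$ blocks of at most $\lceil n/N\rceil$ vertices each, and apply Lemma~\ref{lem:switch} with no rungs. The resulting cycle misses at most $Dn/N\le4000D^2n/t$ vertices, and $D=2^{O(\sqrt{\log t})}$.
\end{proof}

\subsection{Few crossing pairs}\label{sec:strips}

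From now on let $G$ and $H$ be as in Theorem~\ref{thm:main}. Put $\alpha=(\Delta-2)/(\delta-2)$ and $d=\lceil\alpha\rceil+2$, so that $d\le6\Delta/\delta$. Every set $A$ of vertices is joined by chords to at least $|A|/\alpha$ vertices. By Hall's theorem, each vertex can therefore choose a chord at it so that no vertex is the other end of more than $\lceil\alpha\rceil$ choices. Keep a minimal set of chosen chords which covers all vertices, and delete all other chords. The chords now form a spanning forest of stars, each with between $2$ and $d$ vertices. In a star with two vertices we declare one of them to be the centre and the other to be a leaf.

Take a maximal family of vertex-disjoint crossing pairs of chords. Let $t$ be its size and $T$ the set of its $4t$ vertices. A star, together with its vertices and chords, is \emph{wild} if it meets $T$ and \emph{tame} otherwise. There are at most $4t$ wild stars, and by maximality no two tame chords cross.

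Draw $H$ as a circle with the tame chords inside it. They cut the disc into faces. These faces form a tree, with one edge for each tame chord. Let $\ell$ be the number of faces bounded by exactly one chord. At most $\ell$ faces are bounded by three or more chords. Call a face \emph{plain} if it is bounded by exactly two chords and its boundary contains no vertex of $T$ and no wild centre. Each wild vertex lies on just one face, so at most $8t$ faces with two chords fail to be plain.

A \emph{strip} is a maximal sequence of tame chords in which any two consecutive chords bound a plain face. The strips partition the tame chords, and they correspond to the edges of the tree obtained by suppressing the plain faces. Hence
\begin{equation}\label{eq:strips}
\text{there are at most $2\ell+8t$ strips.}
\end{equation}

The part of the disc between the first and the last chord of a strip is bounded by these chords and by two disjoint subpaths of $H$, which we call the \emph{sides} of the strip. The chords of the strip join the two sides, in order. Every other vertex on a side is a wild leaf outside $T$.

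Chords from the same star are consecutive in a strip, so the stars meeting the strip in a chord come in a linear order. All of them except the first and the last are called \emph{inner}. A tame chord at an interior vertex of a side must belong to the strip. Therefore an inner star lies entirely in its strip, with its centre in the interior of one side and its leaves in the interior of the other. Its \emph{foot} is the shortest subpath of the latter side which contains all its leaves.

\begin{lem}\label{lem:few}
There is a cycle other than $H$ which misses at most $10\ell+48t$ vertices.
\end{lem}

\begin{proof}
We choose the centre or the foot of every star. For stars which are not inner we choose the centre. By \eqref{eq:strips}, there are at most $4t+2(2\ell+8t)=4\ell+20t$ of these.

Now let $S_1,\dots,S_q$ be the inner stars of a strip, in order. Choose the centre of $S_1$. For each subsequent star, choose whichever of its centre and its foot lies on the side opposite to the previous choice. Let $S_i$ be the last star whose centre is chosen in this way, and change the choices for $S_{i+1},\dots,S_q$ to their centres. Now the centres of $S_1$ and $S_q$ are both chosen. Consecutive choices lie on opposite sides, except possibly for the centres of $S_i$ and $S_{i+1}$.

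It follows that no chosen foot is adjacent on $H$ to another chosen foot or to a chosen centre. Also, the number $\beta$ of edges of $H$ joining two chosen centres satisfies
\[
\beta\le2(4\ell+20t)+(2\ell+8t)=10\ell+48t.
\]
A \emph{piece} is a chosen foot or a maximal subpath of $H$ consisting of chosen centres. No two pieces are adjacent on $H$. Each vertex outside the pieces is a leaf whose centre is chosen or a centre whose foot is chosen. So it has a chord to a piece, and we keep one such chord for each such vertex.

Suppose that a kept chord joins a vertex to a piece which is next to it on $H$. This piece is not a foot, since a foot and its centre lie in the interiors of different sides. So the piece has at most $\beta+1$ vertices, and using the chord as a shortcut gives a cycle which misses at most $\beta$ vertices.

Otherwise, contract each piece in the graph formed by $H$ and the kept chords. The result is a simple graph in which the contracted pieces satisfy the hypothesis of Theorem~\ref{thm:thomassen}. So it has a Hamilton cycle which uses a chord, and we lift this cycle to $G$. At a piece consisting of centres, we join the ends of the two incoming edges along the piece. This misses at most $\beta$ vertices over all such pieces. A contracted foot has degree $3$, and its centre is adjacent in $G$ to both ends of the foot. So whichever two of its edges are used, we can pass through the whole foot. The lifted cycle uses a chord and misses at most $\beta$ vertices.
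\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation of Section~\ref{sec:strips} and prove the two bounds in turn.

\medskip\noindent\emph{The bound involving $\sqrt n$.}
If some chord cuts off at most $\sqrt n$ vertices of $H$, we use it as a shortcut. Otherwise $\ell\le\sqrt n$, since the faces bounded by one chord cut off disjoint sets of vertices. If $t\le\sqrt n$, then Lemma~\ref{lem:few} gives a second cycle missing at most $58\sqrt n$ vertices. If $t>\sqrt n$, then Theorem~\ref{thm:cross} gives one missing at most $\sqrt n\cdot2^{O(\sqrt{\log n})}$ vertices.

\medskip\noindent\emph{The bound involving $\Delta/\delta$.}
We may assume that every chord cuts off more than $d$ vertices on each side. The vertices cut off by a face with one chord are all wild, and there are at most $4td$ wild vertices. Hence $\ell\le4t$, and by \eqref{eq:strips} there are at most $16t$ strips. Also $t\ge1$, since otherwise all chords would be tame and we would have $\ell\ge2$.

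In each strip, group the inner stars into consecutive pairs, leaving at most one over. For each pair, take on each side the shortest subpath containing the vertices of the two stars on that side. We call these two subpaths the \emph{halves} of a \emph{square}. Different squares are vertex-disjoint, and they avoid $T$. Discard the at most $4t$ squares which contain more than $d$ wild vertices. Each remaining square has at most $3d$ vertices. At most $3\cdot16t+2\cdot4t=56t$ tame stars lie outside the remaining squares.

Squares allow us to recover lost vertices. Consider a square formed by stars $S_1,S_2$, with halves $P,P'$, both directed from $S_1$ towards $S_2$. Suppose that a cycle contains the path $P$ and avoids $P'$. Let $x$ be the last vertex of $S_1$ on $P$ and $y$ the first vertex of $S_2$ on $P$. In each star, every vertex on one side is adjacent to every vertex on the other side. So $x$ is adjacent to the first vertex of $P'$ and $y$ to the last. We can therefore replace the part of $P$ between $x$ and $y$ by $P'$. After this \emph{repair}, only wild vertices of the square are missed.

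Give each half of a square a weight equal to the number of wild vertices in the whole square. Give each vertex outside the squares weight $1$. Every weight is at most $d$, and the total weight is
\[
W\le2\cdot4td+56td=64td.
\]
Let $D$ and $N$ be as in Lemma~\ref{lem:switch}. Relabel $H$ so that $v_nv_1$ is not an edge of a half. Go along $H$, treating each half as indivisible, and end the current block as soon as its weight exceeds $W/N$. This gives at most $N$ blocks, each of weight at most $W/N+d$.

In each square choose one chord between the two halves as a rung. Apply Lemma~\ref{lem:switch} to these rungs and our $t$ crossing pairs, and let $S$ be the resulting switch. At most four squares have their rung in $S$. Any other square contains no end of a gap. So each of its halves either lies in the interior of a gap or is a subpath of the cycle $F(S)$. At least one of its halves is a subpath of $F(S)$, because its rung does not lose both ends. We repair every such square which has lost a half.

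The resulting cycle contains a chord, so it is not $H$. It misses at most $12d$ vertices in the exceptional squares. The number of other missed vertices is at most the total weight of the blocks which contain gaps. Altogether, the number of missed vertices is at most
\[
12d+D\left(\frac WN+d\right)=O(D^2d)\le\frac\Delta\delta\cdot2^{O(\sqrt{\log n})}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

We have shown that a Hamiltonian graph of minimum degree at least $3$ has a second cycle missing at most $n^{1/2+o(1)}$ vertices, and only $n^{o(1)}$ vertices when $\Delta/\delta=n^{o(1)}$. The second bound does not use Theorem~\ref{thm:thomassen} or any other parity argument.

The factor $2^{O(\sqrt{\log n})}$ comes from Step~2 of the proof of Proposition~\ref{prop:key}, where we may have to pass to a quarter of the chain about $\sqrt{\log n}$ times. The quantity $D$ in that proposition cannot be replaced by a constant. Indeed, the chords of a switch contain a cycle of $\cA(M)$, and there are graphs of any fixed average degree with arbitrarily large girth. It would be interesting to know whether $D$ can be polylogarithmic in $m$. The rest of our proof would then give a second cycle of length $n-(\log n)^{O(1)}$ in every Hamiltonian $4$-regular graph.

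For the same reason, switches with few chords cannot be expected to give a constant error on their own. A natural next step towards Sheehan's conjecture is to decide whether a constant error is possible for $4$-regular graphs.

\end{document}
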